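# Classical energy diffusion and friction in the perturbative regime of a driven quantum chaotic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic system whose parameter moves as $x=Vt$ absorbs energy by diffusing across its levels. For $V\ll\hbar$, the perturbative regime of Cohen, it has been argued that the second moment of the spreading is classical. We prove that the entire smoothed transition kernel obeys the classical diffusion equation. The system is closed and finite: a quantized Hamiltonian plus an arbitrarily weak static random matrix. The result holds for $\hbar^\alpha\le V\le\hbar^{1+\epsilon}$, up to the classical dissipation time apart from a logarithm, provided the number of levels exceeds a fixed power of $1/V$. It gives a Gaussian spreading profile and the classical friction coefficient, with no golden-rule or Markov assumption.

---

Take a Hamiltonian $\mathcal H(Q,P;x)$ that generates chaotic motion at each fixed $x$, and let $x=Vt$. Classically the energy diffuses with coefficient $D_E=\frac12\nu V^2$, where $\nu$ is the intensity of the force fluctuations. The mean energy then grows at the rate $\mu V^2$ [1]. The quantal counterpart of this process is the kernel $P_t(n|m)$, the probability of passing from level $m$ to the instantaneous level $n$. Cohen [2] found that its behavior is governed by a scaled velocity $v_{PR}\propto V/\hbar$. For $v_{PR}\ll1$ he argued for *restricted* quantal-classical correspondence (QCC), meaning agreement of the second moments. *Detailed* QCC, meaning agreement of the profiles, was tied to $v_{PR}\gg1$. We ask what the kernel does at long times when $v_{PR}\ll1$.

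The argument of [2,3] has two unproved steps. Perturbation theory has to be trusted after neighboring levels have been mixed, and the long-time kernel has to be a convolution of short-time kernels. Energy diffusion has also been derived by nonrigorous methods for models in which the driving itself is a random matrix [4,5]. Such models have no underlying classical flow. On the rigorous side, Egorov's theorem reaches times of order $\ln(1/\hbar)$ [6], and relaxation under a static random perturbation has been established for undriven systems [7]. We know of no proof of energy diffusion at $V\ll\hbar$ for a closed quantized Hamiltonian. We give one, keeping the Hamiltonian and the driving deterministic and adding a weak static random matrix, as Deutsch did for thermalization [8].

We first recall the classical picture, define the quantal model, and state the result with its consequences. We then prove a version for arbitrary matrix families, and finally evaluate its coefficient semiclassically. The proof borrows the Lorentzian ensemble of Lloyd and Brouwer [9], the ladder summation familiar from free disorder [10], and the time-energy Weyl calculus of adiabatic scattering [11]. The main observation is that these turn the closed evolution into the iteration of one quantum channel. The expansion of this channel in $V/\hbar$ has divergence form *to all orders*. This is what controls polynomially long times, although the quantal coefficients fluctuate on the energy scale $\hbar$.

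Let $\mathcal H=\frac12|P|^2+\Phi(Q;x)$ on a compact manifold of dimension $d\ge2$, with $\Phi$ smooth and periodic in $x$. Let $\Omega(E,x)$ be the phase-space volume below $E$, normalized as specified below, and put $g=\partial_E\Omega$. Angular brackets denote microcanonical averages. The fluctuating force is $\mathcal F=-\partial_x\mathcal H+\langle\partial_x\mathcal H\rangle$, and $C(s)$ is its autocorrelation at fixed $x$.

Fix a bounded open interval $I$ of values of $\Omega$. On each energy surface with $\Omega\in\bar I$ we assume that there are no equilibria, that periodic orbits have measure zero, and that $\mathcal F\not\equiv0$. For $\gamma>0$ put

$$\nu_\gamma=\int_{-\infty}^\infty C(s)e^{-2\gamma|s|}ds,\qquad \mathcal D=\tfrac12g^2\nu_\gamma .\tag1$$

These functions are continuous and positive. If $C$ is uniformly integrable, as the classical theory assumes, then $\nu_\gamma\to\nu$ uniformly as $\gamma\to0$. The classical diffusion equation is

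$$\partial_t\rho=V^2\,\partial_\Omega\big(\mathcal D(\Omega,Vt)\,\partial_\Omega\rho\big).\tag2$$

Outside $I$ we continue $\mathcal D$ by any function that lies between positive constants.

To have finitely many levels we impose a ceiling far above the energies of interest. Let $\hat{\mathcal H}=-\frac12\hbar^2\Delta+\Phi$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(E)=E$ below the ceiling and $\Theta$ constant slightly above it. Compress $\Theta(\hat{\mathcal H})$ to the $N\asymp\hbar^{-d}$ Laplace eigenfunctions with kinetic energy at most $E_*$, where $E_*$ is fixed and large. The resulting matrix $\hat{\mathcal H}_N(x)$ agrees with $\hat{\mathcal H}$ below the ceiling up to $O(\hbar^\infty)$. We measure $\Omega$ in units of the volume of $\{\frac12|P|^2\le E_*\}$. An inert degeneracy, which multiplies $N$, is allowed.

The full Hamiltonian is $\hat{\mathcal H}_N(Vt)+\hbar W$, where

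$$iW=\gamma\,\frac{1-S}{1+S}\tag3$$

and $S$ is a Haar unitary that is drawn once. The perturbation scatters at the rate $2\gamma$, so it is as weak as we please on classical time scales. Let $P_t(n|m)$ be the kernel of the full Hamiltonian. Let $\Omega_m$ and $\Omega_n$ be the volumes that belong to the initial and final eigenvalues. We test the kernel through

$$\Pi_t=\frac1N\sum_{m,n}f_0(\Omega_m)\,P_t(n|m)\,f_1(\Omega_n).$$

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Fix $\gamma,\epsilon>0$, $\alpha>1$ and a compact interval $I_0\subset I$. Let $\hbar\to0$ with*

$$\hbar^\alpha\le V\le\hbar^{1+\epsilon},\qquad N\ge V^{-C_0},\qquad 0\le t\le V^{-2}\ln^{-4}(1/\hbar).\tag4$$

*Let $f_0,f_1$ be supported in $I_0$, with $|f_j^{(k)}|\le C_k\ell^{-k}$ for all $k\ge0$, where $\hbar\le\ell\le1$. If $\rho$ solves (2) with $\rho(\cdot,0)=f_0$, then*

$$\mathbb E\Big|\Pi_t-\int\rho(\Omega,t)f_1(\Omega)\,d\Omega\Big|\le C\Big(\sqrt{V/\hbar}+\frac\hbar\ell\Big)+o(1)\min\Big(1,\frac{V^2t}{\ell^2}\Big).\tag5$$

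The expectation stands outside the absolute value, so the statement concerns a typical single $W$. The condition on $N$ holds if $d>C_0\alpha$, or for any $d\ge2$ with a sufficiently large degeneracy.

Two consequences follow. Prepare the levels with weights $\varphi(\Omega_m)/N$, where $\varphi$ is a smooth probability density supported inside $I_0$. An overbar denotes the average over $0\le x\le Vt$.

*Detailed QCC holds at long times.* If $t\gg(\hbar/V)^2$, then in probability

$$\frac1N\sum_{m,n}\varphi(\Omega_m)P_t(n|m)\,e^{i\theta(\Omega_n-\Omega_m)/V\sqrt t}=\int\varphi\,e^{-\theta^2\bar{\mathcal D}}d\Omega+o(1).\tag6$$

At each initial energy the profile is therefore the classical Gaussian, with $D_E=\frac12\nu_\gamma V^2$.

*The friction is classical.* Suppose, as in [2], that $\Omega$ does not depend on $x$. Cut the energy off smoothly outside a neighborhood of the support of $\varphi$. If $V^2t\gg\sqrt{V/\hbar}+\hbar$, which includes the upper end of (4), its mean increase is, in probability,

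$$V^2t\Big(\int\varphi\,\bar\mu\,d\Omega+o(1)\Big),\qquad \mu=\frac1{2g}\,\partial_E(g\,\nu_\gamma).\tag7$$

The derivative is understood weakly. Letting $\gamma\to0$ after $\hbar\to0$ gives the coefficients $D_E$ and $\mu$ of the unperturbed classical system.

We turn to the matrix version. Measure energies in units of $\hbar$, and put

$$\kappa=V/\hbar,\qquad y=x/\hbar,\qquad H(y)=\hat{\mathcal H}_N(\hbar y)/\hbar .$$

The evolution $U(t,s)$ is generated by $A_s=H(\kappa s)+W$. Write $\operatorname{tr}=N^{-1}\operatorname{Tr}_{\mathbb C^N}$ and $\|A\|_2^2=\operatorname{tr}A^*A$. Define

$$\delta_\lambda=\frac{\lambda/\pi}{\lambda^2+(E-H(y))^2},\qquad \xi(y,E)=\frac1\hbar\int_{-\infty}^E\operatorname{tr}\delta_\gamma\,dE',$$

$$\tilde H'=H'+\xi_y/\xi_E,\qquad a=\pi\,\xi_E\,\hbar^{-1}\operatorname{tr}\big(\delta_\gamma\tilde H'\delta_\gamma\tilde H'\big).\tag8$$

Thus $\xi$ is the unfolded energy and $a$ is a broadened Kubo coefficient.

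**Theorem 2.** *Let $H(y)$ be any Hermitian family with $\|H\|\le C/\hbar$ and $\|\partial_y^kH\|\le C_k$ for $k\ge1$. On $\mathcal R=\{\hbar\xi\in I\}$ assume that $\xi_E\ge c$, $a\ge c$, and $\operatorname{tr}\delta_\lambda\le C\hbar$ for all $\lambda\ge\gamma$. Under (4), the bound (5) holds without its last term, with $\hbar\xi$ in place of $\Omega$ and $a$ in place of $\mathcal D$.*

The proof has six steps. Put $L=\ell/\hbar$ and $y_1=\kappa t$. In bounds of the form $V^{-C}$ the exponent is absolute, while the omitted prefactor may depend on the fixed data. We may assume $y_1\ge1$, because both sides of the comparison change by $O(1/L)$ during a time $1/\kappa$ (see the next step).

*Step 1: passing to the time-energy plane.* On $L^2(\mathbb R,ds)$ let $\hat E=i\partial_s$ and $y=\kappa s$. An operator on $L^2(\mathbb R)\otimes\mathbb C^N$ is called *scalar* if it acts trivially on $\mathbb C^N$. The symbol $\operatorname{tr}$ now denotes the normalized partial trace.

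Take a real $\chi\in C_c^\infty(-1,0)$ with $\int\chi^2=1$. Put $\chi_0=\sqrt\kappa\,\chi(y)$ and $\chi_1=\sqrt\kappa\,\chi(y-y_1-1)$. With $t_0=0$ and $t_1=t$, define

$$F_j(E)=f_j\big(\hbar\xi(\kappa t_j,E)\big),\qquad Y_j=\chi_jF_j(\hat E)\chi_j,$$

$$Y_j^\sharp=\iint U(0,s)\,Y_j(s,s')\,U(s',0)\,ds\,ds'.$$

The functions $F_j$ have Lipschitz constant $C/L$. For a unit vector $v$, the function $\Psi=\chi_jU(\cdot,0)v$ obeys $\|(\hat E-A_{t_j})\Psi\|\le C$. Since $\hat E$ and $A_{t_j}$ commute, replacing $F_j(\hat E)$ by $F_j(A_{t_j})$ changes $Y_j^\sharp$ by at most $C/L$ in norm.

Next use the inequality $\|F(A)-F(B)\|_2\le\|F'\|_\infty\|A-B\|_2$. It gives $\|F_j(A_s)-F_j(A_{t_j})\|_2\le C/L$ on the support of $\chi_j$. It also shows that $U(0,s)F_j(A_s)U(s,0)$ moves with speed at most $C\kappa/L$. Hence $Y_j^\sharp$ is within $C/L$ of $U(0,t_j)F_j(A_{t_j})U(t_j,0)$ in $\|\cdot\|_2$, and

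$$\Pi_t=\operatorname{tr}(Y_0^\sharp Y_1^\sharp)+O(1/L)=\int\frac{dE}{2\pi}F_0(E)\,(\psi_E,Y_1\psi_E)+O(1/L).\tag9$$

Here $\psi_E$ is the causal matrix solution of $(\partial_s+iA_s)\psi=\phi_E$, with the scalar source $\phi_E=\chi_0e^{-iEs}$. The inner product is $(\psi,\psi')=\int\operatorname{tr}\psi^*\psi'\,ds$. The integral in (9) extends over $|E|\le C/\hbar$. We now fix $E$ and drop it from the notation.

*Step 2: multiple scattering.* Replace $S$ by $rS$ in (3), where $1-r=V^{C_1}$. Call the resulting matrix $W_r$ and the resulting solution $\psi_r$. One has

$$\operatorname{Re}iW_r=\gamma(1-r^2)|1+rS|^{-2},\qquad iW-iW_r=(r-1)S(1+rS)^{-1}(\gamma+iW).$$

The propagator is thus a contraction, and $\partial_s\psi_r$ solves the same equation with source $\partial_s\phi-i\kappa H'\psi_r$. For $s\le t+2/\kappa$ it follows that $\psi_r$, $\partial_s\psi_r$ and $W_r\psi_r$ are bounded by $V^{-C}$, *uniformly in $r\le1$*. The two displayed identities give

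$$\partial_s\|\psi_r-\psi\|_2^2\le(1-r)\,\|(\gamma+iW)\psi\|_2^2/2\gamma .$$

For large $C_1$ we may therefore use $\psi_r$ in (9), at a cost $O(V)$.

Put $K=H(y)-\hat E$, $M_\lambda=(\lambda+iK)^{-1}$ and $M=M_\gamma$. The operator $\Sigma=2\gamma M-1$ is unitary. The fields $b=(\gamma-iW_r)\psi_r/\sqrt{2\gamma}$ and $b_+=(\gamma+iW_r)\psi_r/\sqrt{2\gamma}$ satisfy

$$\psi_r=M(\phi+\sqrt{2\gamma}\,b),\qquad b_+=\sqrt{2\gamma}\,M\phi+\Sigma b,\qquad b=rSb_+.\tag{10}$$

Thus $b=\sqrt{2\gamma}\,G\,rSM\phi$, where $G=(1-rS\Sigma)^{-1}$. Invariance under $S\to e^{i\theta}S$ gives $\mathbb Eb=0$ and $\mathbb EG=1$. For scalar $Z$ define

$$\Lambda Z=\operatorname{tr}(M^*ZM),\qquad \mathcal KZ=\operatorname{tr}(\Sigma^*Z\Sigma).$$

The map $\mathcal K$ is the channel that describes one scattering event.

*Step 3: the field $b$ is isotropic.* Let $Z$ be scalar. Suppose that $Z$ and its single and double commutators with $s$ and $\hat E$ have norms at most $V^{-C}$. For $\Xi=\Sigma^*Z\Sigma$ and for $\Xi=M^*Y_1M$ we claim

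$$\mathbb E(b,\Xi b)=\mathbb E\big(b,(\operatorname{tr}\Xi)b\big)+O(V^{-C}N^{-1/2}).\tag{11}$$

Let $X$ run over an orthonormal basis of Hermitian matrices, so that $\sum_XXAX=N\operatorname{tr}A$. Let $\partial_X$ be the derivative along $S\to e^{i\theta X}S$. Then $\partial_Xb=iGXb$ and $\partial_XG=iGX(G-1)$. Haar invariance gives $\mathbb E\sum_X\partial_X(b,X\Xi b)=0$, which is the Schwinger–Dyson identity

$$\mathbb E\big((\operatorname{tr}G)\,b,\ \Xi b\big)=\mathbb E\big(b,\ \operatorname{tr}(\Xi G)\,b\big).\tag{12}$$

It remains to replace the two partial traces by their means, $1$ and $\operatorname{tr}\Xi$.

The scalar operator $R=(1+s^2+\hat E^2)^{-1}$ is Hilbert–Schmidt. For matrix units $e_{ij}$ we have $\operatorname{tr}(Ae_{ij}B)=N^{-1}\sum_kA_{ki}B_{jk}$. The Cauchy–Schwarz inequality then gives

$$\sum_X\|R\operatorname{tr}(AXB)R\|_{HS}^2\le\|R\|_{HS}^4\|A\|^2\|B\|^2 .$$

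The Poincaré inequality on the unitary group reads $\operatorname{Var}F\le N^{-1}\mathbb E\sum_X\|\partial_XF\|^2$. Since $\|G\|\le(1-r)^{-1}$, both $R\operatorname{tr}(G)R$ and $R\operatorname{tr}(\Xi G)R$ have variance at most $V^{-C}/N$. The single and double commutators of $K$ with $s$ and $\hat E$ are bounded. Commuting through the factors of $b$ therefore gives $\|R^{-1}b\|+\|R^{-1}\Xi b\|\le V^{-C}$. This proves (11).

The same Poincaré inequality applies to the quantity in (9). Using $\partial_X\psi_r=i\sqrt{2\gamma}\,MGXb$ and $\sum_X|(w,Xb)|^2\le\|w\|^2\|b\|^2$, we find

$$\operatorname{Var}(\psi_r,Y_1\psi_r)\le V^{-C}/N.\tag{13}$$

Since $S$ commutes with $Z$, we have $(b,Zb)=r^2(b_+,Zb_+)$. Insert (10) here and in $(\psi_r,Y_1\psi_r)$. The cross terms have mean zero, and (11) gives

$$\begin{aligned}\mathbb E(\psi_r,Y_1\psi_r)={}&\big(\phi,\Lambda(Y_1+2\gamma Z)\phi\big)\\&+\mathbb E\big(b,[\,2\gamma\Lambda Y_1+\mathcal KZ-r^{-2}Z\,]b\big)+O(V^{-C}N^{-1/2}).\end{aligned}\tag{14}$$

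The task is now to solve $Z-\mathcal KZ=2\gamma\Lambda Y_1$ with high accuracy.

*Step 4: the channel has divergence form.* Since $[\hat E,y]=i\kappa$, we use Weyl symbols in $(y,E)$, with $\kappa$ in the role of Planck's constant. For operator-valued symbols with bounded derivatives, the Moyal expansion holds to any order with a remainder of the next order in operator norm. The constants involve finitely many derivatives and do not depend on $N$ [12].

The symbol of $M_\lambda$ is a series in $\kappa$ with leading term $m_\lambda=(\lambda+i(H-E))^{-1}$. Solving $M_\lambda(\lambda+iK)=1$ recursively shows that every later term is a sum of products of derivatives of $H$ and at least three factors $m_\lambda$. On $\mathcal R$ we have $\operatorname{tr}|m_\lambda|^2\le C\hbar/\lambda$ and $\|m_\lambda\|\le1/\lambda$. So the trace of a product with $j\ge2$ resolvents or adjoint resolvents is $O(\hbar\lambda^{1-j})$. In particular, all derivatives of $\xi$ are bounded there.

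In this step products are Moyal products of formal series. For a scalar symbol $z$, write $\equiv$ for equality modulo terms

$$\kappa^2\hbar\,\partial_i(B^{ij}\partial_jz),\qquad B^{ij}=\sum_{k\ge0}\kappa^kB^{ij}_k .$$

Here the $B_k^{ij}$ are differential operators whose coefficients have all derivatives bounded on $\mathcal R$, and the $B_0^{ij}$ are functions.

The basic fact is that *the trace of a Moyal commutator is a divergence*. The term of order zero in $\operatorname{tr}[u,v]$ vanishes by cyclicity. The term of order $j\ge1$ contracts $\partial^ju$ with $\partial^jv$ through the antisymmetric symplectic form. One derivative can therefore be moved from $u$ to the outside, while $v$ keeps all of its derivatives.

Put $\zeta=-i[z,K]=\kappa(z_EH'+z_y)+\dots$. Every term of $\zeta$ contains a derivative of $z$. We use the identities

$$\Sigma^*M=M^*,\quad 2\gamma MM^*=M+M^*,\quad [z,M_\lambda]=M_\lambda\zeta M_\lambda,\quad M=\int_\gamma^\infty M_\lambda^2\,d\lambda .$$

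They give

$$\begin{aligned}\mathcal Kz-z&=2\gamma\operatorname{tr}(M^*\zeta M)\equiv\operatorname{tr}\zeta(M+M^*)\\&\equiv\int_\gamma^\infty\operatorname{tr}\big(M_\lambda\zeta M_\lambda+M_\lambda^*\zeta M_\lambda^*\big)d\lambda=\Big[z,\int_\gamma^\infty\operatorname{tr}(M_\lambda-M_\lambda^*)\,d\lambda\Big].\end{aligned}$$

The first discarded commutator contains at least two resolvents, so its coefficients are $O(\hbar)$. Those under the integral, such as $\operatorname{tr}[\zeta M_\lambda,M_\lambda]$, contain at least three. They are $O(\hbar/\lambda^2)$ and can be integrated.

The last integral has leading symbol $2\pi i(\hbar\xi-\frac12)$, and its higher coefficients are $O(\hbar)$. Apply the basic fact once more, leaving the derivatives on $z$. Only the Poisson bracket with the leading symbol survives modulo $\equiv$:

$$\mathcal Kz-z=2\pi\kappa\hbar\,(\xi_Ez_y-\xi_yz_E)+\kappa^2\hbar\,\partial_i(B^{ij}\partial_jz).\tag{15}$$

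To identify the second-order term, take $z$ real and use the exact identity

$$\mathcal K(Z^2)-Z\,\mathcal KZ-(\mathcal KZ)Z+Z^2=\operatorname{tr}\big([Z,\Sigma]^*[Z,\Sigma]\big).$$

At order $\kappa^2$ it reads

$$2\hbar\,B_0^{ij}\,\partial_iz\,\partial_jz=4\pi^2\operatorname{tr}\big(\big[\delta_\gamma(z_EH'+z_y)\big]^2\big).$$

For $z=\xi$ the factor $z_EH'+z_y$ equals $\xi_E\tilde H'$. In the coordinates $(y,\xi)$, Eq. (15) therefore becomes

$$\mathcal Kz-z=2\pi\kappa\hbar\,\xi_E\big[\partial_yz+\kappa\,\partial_i(\beta^{ij}\partial_jz)\big],\qquad \beta_0^{\xi\xi}=a,\tag{16}$$

where $\beta^{ij}$ has the same properties as $B^{ij}$.

*Step 5: solving to all orders.* The symbol of $2\gamma\Lambda Y_1$ is $2\pi\kappa\hbar\,\xi_E\,\sigma$, with

$$\sigma=\chi^2(y-y_1-1)F_1(E)+O(\kappa).$$

All terms of $\sigma$ have bounded derivatives. They are supported in $y_1\le y\le y_1+1$, within $O(1)$ of $I_0/\hbar$ in $\xi$. We truncate the series for $\sigma$ and $\beta$ at a large order $J$. We must make the bracket in (16) equal to $-\sigma$.

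Choose an interval $I_1$ with $I_0\Subset I_1\Subset I$. Beyond a neighborhood of $I_1/\hbar$, deform the coefficients smoothly to those of $\partial_y+\kappa\partial_\xi^2$. Put $L_*=\hbar^{-1}\ln^{-2}(1/\hbar)$ and $w=e^{h(\xi)/L_*}$. Here $h\ge0$ is bounded, has uniformly bounded derivatives, vanishes on the support of $\sigma$, and is at least $c/\hbar$ outside $I_1/\hbar$.

Let $\|\cdot\|_k$ be the Sobolev norm of order $k$ with weight $w$ on the strip $-4\le y\le y_1+2$. Define

$$[u]_k=\sup_y\|wu(y,\cdot)\|_{L^2}+\sqrt\kappa\,\|\partial_\xi u\|_k+\|\partial_yu\|_k .$$

Suppose that

$$\partial_yu+\kappa\,\partial_\xi(a\,\partial_\xi u)=\kappa\,\partial_\xi p+\partial_yq-\sigma,$$

where $u,p,q$ vanish for $y\ge y_1+1$. Then for every $k$ there is a $k'$ such that

$$[u]_k\le C\big(\sqrt\kappa\,\|p\|_{k'}+\|q\|_{k'}+\|\sigma\|_{k'}\big).\tag{17}$$

To prove this, first replace $u$ by $u-q$ and $p$ by $p-a\,\partial_\xi q$, which reduces the claim to $q=0$. Multiplying by $w^2\bar u$ and integrating in $\xi$ gives

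$$-\partial_y\|wu\|^2+c\kappa\|w\partial_\xi u\|^2\le C\kappa L_*^{-2}\|wu\|^2+C\kappa\|wp\|^2+2\|wu\|\,\|w\sigma\|.$$

By (4) we have $\kappa y_1\le L_*^2$, so the Gronwall factor is bounded. Since $\sigma$ lives on a unit interval of $y$, this controls the supremum in $[u]_k$ and $\sqrt\kappa\|\partial_\xi u\|_0$. The function $\partial_\xi^ju$ obeys the same equation with source $\partial_\xi^j\sigma$ and with $p$ replaced by $\partial_\xi^jp-[\partial_\xi^j,a]\partial_\xi u$. Induction controls all $\xi$-derivatives, and the equation itself then supplies the $y$-derivatives. This proves (17).

The rest of the operator in (16) is

$$\mathcal Pu=\kappa\,\partial_i(\beta^{ij}\partial_ju)-\kappa\,\partial_\xi(a\,\partial_\xi u)=\kappa\,\partial_\xi p+\partial_yq,$$

where

$$p=(\beta^{\xi\xi}-a)\partial_\xi u+\beta^{\xi y}\partial_yu,\qquad q=\kappa\big(\beta^{y\xi}\partial_\xi u+\beta^{yy}\partial_yu\big).$$

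Because $\beta^{\xi\xi}-a=O(\kappa)$, we have $\sqrt\kappa\|p\|_k+\|q\|_k\le C\sqrt\kappa\,[u]_{k'}$. Each iteration of $\mathcal P$ thus gains a factor $\sqrt\kappa$, however long the strip is.

Let $z_0$ solve the equation preceding (17) with right side $-\sigma$. Let $z_{j+1}$ solve it with right side $-\mathcal Pz_j$. Since $\|\sigma\|_k\le C\hbar^{-1/2}$,

$$[z_j]_k\le C\kappa^{j/2}\hbar^{-1/2}.\tag{18}$$

The sum $z=\sum_{j\le J}z_j$ solves the required equation up to $\mathcal Pz_J$. By Sobolev embedding, each derivative of this error is $O(\kappa^{J/2}V^{-C})$, and each derivative of $z$ is $O(V^{-C})$.

Outside $I_1/\hbar$ the weight exceeds $e^{c\ln^2(1/\hbar)}$, so $z$ can be cut off there at a cost $O(\hbar^\infty)$. We also cut it off in $-4\le y\le-3$. Let $Z$ be its Weyl quantization. It satisfies the hypotheses of Step 3, and its trace norm is at most $V^{-C}$.

*Step 6: evaluation of (14).* The operator $2\gamma\Lambda Y_1+\mathcal KZ-Z$ consists of two parts. One has norm $O(\kappa^{J/2}V^{-C})$. The other has a symbol supported in $y\le-3$, and contributes $O(\kappa^\infty)$ because $b$ vanishes for $y<-1$.

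The remaining term $(r^{-2}-1)(b,Zb)$ is at most $(1-r)V^{-C}+O(\kappa^\infty)$. Here we use the bound of Step 2 that is uniform in $r$, so this exponent does not involve $C_1$.

We now choose $C_1$, then $J$, then $C_0$. Since $V\ge\kappa^{1+1/\epsilon}$, a large $J$ makes $\kappa^{J/2}$ smaller than any required power of $V$. The order $J$ affects only prefactors, so $C_0$ is absolute. With these choices the second line of (14), and the fluctuations (13), contribute $O(V)$ to (9).

The term with $\Lambda Y_1$ in the first line of (14) is exponentially small, since $M$ decays in time at the rate $\gamma$. What remains after integrating over $E$ is

$$2\gamma\operatorname{Tr}\big(Z\operatorname{tr}(MY_0M^*)\big)=\hbar\iint\chi^2(y)\,F_0\,z\,dy\,d\xi+O(\kappa).$$

We have used the trace formula with measure $dy\,dE/2\pi\kappa$, the symbol expansion of $\operatorname{tr}(MY_0M^*)$, and $\sup_y\|z\|_{L^2}\le C\hbar^{-1/2}$.

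Let $u$ solve $\partial_yu+\kappa\,\partial_\xi(a\,\partial_\xi u)=0$ backward from $u(y_1,\xi)=f_1(\hbar\xi)$. On the support of $\chi_j$ we have $F_j=f_j(\hbar\xi)+O(1/L)$. By (18), the diffusion term changes $z_0$ by $O(\sqrt\kappa\,\hbar^{-1/2})$ in $L^2$ over a unit interval of $y$. The backward flow is a contraction. Hence for $-1\le y\le0$,

$$\|z(y,\cdot)-u(0,\cdot)\|_{L^2}\le C(\sqrt\kappa+1/L)\,\hbar^{-1/2}.$$

Altogether,

$$\mathbb E\Big|\Pi_t-\hbar\int f_0(\hbar\xi)\,u(0,\xi)\,d\xi\Big|\le C(\sqrt\kappa+1/L).$$

By duality the integral is the one in (5). The weighted energy estimate also shows that the continuation of the coefficient outside $I$ affects it only by $O(\hbar^\infty)$. This proves Theorem 2. ∎

To deduce Theorem 1 we need Egorov's theorem at fixed time and two standard forms of Weyl's law [13]. Under our classical assumptions they hold uniformly near the window.

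1. The fraction of eigenvalues of $\hat{\mathcal H}_N$ below $E$ is $\Omega(E,x)+O(\hbar)$.
2. Let $\hat A$ be an observable with principal symbol $A$, and let $\vartheta$ be a Schwartz function with compactly supported Fourier transform. Then
$$\hbar^{-1}\operatorname{tr}\big[\hat A\,\vartheta\big((E-\hat{\mathcal H}_N)/\hbar\big)\big]\to g\,\langle A\rangle\int\vartheta .$$

By the first statement, an energy interval of length $\hbar$ holds a fraction $O(\hbar)$ of the levels. This gives $\operatorname{tr}\delta_\lambda\le C\hbar$. It also extends the second statement, by approximation, to continuous $\vartheta$ with $|\vartheta(e)|\le C/(1+e^2)$. Convolving the first statement with the even Lorentzian gives $\hbar\xi=\Omega+O(\hbar)$. Replacing $\hbar\xi$ by $\Omega$ in $\Pi_t$ therefore costs $O(\hbar/\ell)$.

The second statement gives $\xi_E\to g$ and $\xi_y/\xi_E\to-\langle\partial_x\mathcal H\rangle$. So the symbol of $\tilde H'$ tends to $-\mathcal F$. Writing one Lorentzian as a Fourier integral,

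$$\operatorname{tr}(\delta_\gamma\tilde H'\delta_\gamma\tilde H')=\int\frac{ds}{2\pi}\,e^{-\gamma|s|}\operatorname{tr}\big(\delta_\gamma e^{is(E-H)}\;e^{isH}\tilde H'e^{-isH}\tilde H'\big).$$

The function that multiplies the observable has integral $e^{-\gamma|s|}$. By Egorov's theorem and dominated convergence, the right side is $\hbar\,[g\nu_\gamma/2\pi+o(1)]$. Thus $a\to\mathcal D$ uniformly, and the hypotheses of Theorem 2 hold.

Uniform convergence is enough, with no control of derivatives. Let $\rho$ solve (2) forward from $f_0$ with a coefficient $a_1$. Let $u$ solve the backward equation from $f_1$ with a coefficient $a_2$. The two predictions for $\Pi_t$ differ by $V^2\iint(a_1-a_2)\,\partial_\Omega\rho\,\partial_\Omega u$, up to sign. The energy identities for $\rho$ and for $\rho-f_0$ give

$$V^2\int_0^t\|\partial_\Omega\rho\|^2ds\le C\min\big(\|f_0\|^2,\ V^2t\,\|f_0'\|^2\big),$$

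and likewise for $u$. The difference is therefore at most

$$C\,\|a_1-a_2\|_\infty\min(1,V^2t/\ell^2).\tag{19}$$

This is the last term in (5), and Theorem 1 follows. ∎

For (6) and (7), the bound (19) lets us approximate $\mathcal D$ uniformly by a fixed smooth function. Let $\varphi_1$ be a cutoff equal to one near the support of $\varphi$.

For (6), take $\ell=V\sqrt t$, $f_0=\varphi e^{-i\theta\Omega/\ell}$ and $f_1=\varphi_1e^{i\theta\Omega/\ell}$. The function $f_0\exp(-\theta^2t^{-1}\int_0^s\mathcal D\,ds')$ solves (2) with an error $O(V^2/\ell)$, which accumulates to $O(\ell)\to0$. The case $\theta=0$ shows that the cutoff removes a vanishing probability.

For (7), take $\ell=1$, $f_0=\varphi$ and $f_1=\varphi_1E(\Omega)$. Then $\Pi_t-\Pi_0=-V^2t\int\varphi'\,\overline{\mathcal D}\,E'(\Omega)\,d\Omega+o(V^2t)$, and $\mathcal DE'=g\nu_\gamma/2$. An integration by parts gives (7).

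Finally we place the result among the regimes of [2]. For $v_{PR}\ll1$ the short-time kernel is not classical. Equation (6) shows that it becomes classical once the spreading exceeds the bandwidth $\hbar/\tau_{cl}$, where $\tau_{cl}$ is the classical correlation time. It stays classical until within a logarithm of the dissipation time $t_{frc}\sim V^{-2}$. This window lies beyond both the Ehrenfest time and the breakdown of perturbation theory. Within it, the diffusion equation that [2] obtains from a convolution hypothesis follows from the Schrödinger equation.

The theorem has definite limits. It needs the random matrix (3), which breaks time-reversal symmetry, and it concerns smooth averages over initial levels. We have not optimized $C_0$, and the condition on $N$ excludes a bare system with two or three freedoms. That condition also keeps $V$ above the Landau–Zener regime. The case $v_{PR}\gtrsim1$ is not covered, because the expansion of Step 4 then loses its small parameter.

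---

[1] E. Ott, Phys. Rev. Lett. **42**, 1628 (1979); C. Jarzynski, Phys. Rev. Lett. **74**, 2937 (1995).

[2] D. Cohen, *Quantum dissipation due to the interaction with chaotic degrees-of-freedom and the correspondence principle*, cond-mat/9810395.

[3] D. Cohen, Ann. Phys. **283**, 175 (2000), cond-mat/9902168; lecture notes, quant-ph/0403061.

[4] M. Wilkinson, J. Phys. A **21**, 4021 (1988); M. Wilkinson and E. J. Austin, J. Phys. A **28**, 2277 (1995); A. Bulgac, G. Do Dang and D. Kusnezov, nucl-th/9612011.

[5] M. A. Skvortsov, cond-mat/0211200; D. A. Ivanov and M. A. Skvortsov, cond-mat/0511030; L. Dabelow and P. Reimann, arXiv:2409.10052.

[6] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[7] L. Erdős, J. Henheik, J. Reker and V. Riabov, arXiv:2310.06677.

[8] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991).

[9] P. Lloyd, J. Phys. C **2**, 1717 (1969); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

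[10] P. Neu and R. Speicher, cond-mat/9410064. For Schwinger–Dyson equations on the unitary group see B. Collins, A. Guionnet and E. Maurel-Segala, Adv. Math. **222**, 172 (2009).

[11] J. S. Howland, Math. Ann. **207**, 315 (1974); J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, math-ph/0202021 and math-ph/0305049.

[12] S. Teufel, *Adiabatic Perturbation Theory in Quantum Dynamics*, Lecture Notes in Mathematics 1821 (Springer, 2003), Appendix A.

[13] V. Petkov and D. Robert, Comm. Partial Differential Equations **10**, 365 (1985); B. Helffer, A. Martinez and D. Robert, Commun. Math. Phys. **109**, 313 (1987); M. Combescure and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **61**, 443 (1994); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999).
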